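\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Lc{\mathcal{L}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\sm{\setminus}
\def\ol{\overline}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Inv{\mathrm{Inv}}

\begin{document}

\title{Cantor sets of aperiodic points for outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N\ne 3,4,6$, the outer billiard on a regular $N$-gon has continuum many aperiodic orbits,
 and they fill a set of packing dimension at least $2/(\varphi(N)-2)$.
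We also find Cantor sets of aperiodic points for a class of quasi-rational polygons
 that is dense among centrally symmetric convex $2m$-gons, for each $m\ge 4$.
This proves a conjecture of Gutkin and Sim\'anyi for that class.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Pi$ be a compact convex polygon in the oriented plane $\R^2$.
Suppose that an observer standing at $z\notin\Pi$ and looking at a vertex $a$ of $\Pi$
 sees the remaining vertices strictly to the left.
The \emph{outer billiard map} $f=f_\Pi$ then sends $z$ to $2a-z$.
Both $f$ and $f^{-1}$ are defined at all points outside of $\Pi$ that avoid the \emph{side lines},
 i.e., the lines containing the sides of $\Pi$.
A point is \emph{aperiodic} if its two-sided orbit is defined and infinite.

The main theorem of Belyi, Kanel-Belov, Rukhovich and Timorin \cite{BKRT} states that
 an aperiodic point exists whenever $\Pi$ is a regular $N$-gon with $N\ne 3,4,6$.
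We show that the set of such points is large.
Below, $\varphi$ is Euler's function.

\begin{mainthm}
Let $\Pi$ be a regular $N$-gon with $N\ne 3,4,6$, and set $s=2/(\varphi(N)-2)$.
There are a bounded set $A\subset\R^2$ and a vector $\gamma\ne 0$ such that
 all points of $A+j\gamma$, for $j=0,1,2,\dots$, are aperiodic for $f_\Pi$.
The set $A$ contains a Cantor set and has packing dimension at least $s$.
Its closure has positive $s$-dimensional Hausdorff measure.
\end{mainthm}

The proof applies to many other tables.
Write $\om(u,v)=\det(u,v)$, and consider the \emph{difference body} of $\Pi$ and the \emph{necklace polygon} of $\Pi$:
$$
D=\{p-p'\mid p,p'\in\Pi\},\qquad Q=\{u\mid \om(u,p)\le 1\text{ for all }p\in D\}.
$$
The table $\Pi$ is \emph{quasi-rational} if the triangles spanned by the origin and the sides of $Q$ have commensurable areas.
A polygon is \emph{rational} if its vertices lie in a translate of a lattice.
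Let $\Lambda_\Pi$ be the group generated by the vectors $2(a-b)$, where $a$, $b$ are vertices of $\Pi$,
 and let $\Lc_\Pi$ be the family of all $\Lambda_\Pi$-translates of the side lines.
Say that $\Pi$ \emph{has no triple points} if no three distinct lines of $\Lc_\Pi$ are concurrent.

\begin{thm}
\label{t:qr}
Let $\Pi$ be a quasi-rational polygon whose difference body is not rational.
\begin{enumerate}
\item Some bounded region contains an aperiodic point of $f_\Pi$ or periodic points of arbitrarily large periods.
\item If $\Pi$ has no triple points, then there are a bounded set $A$ containing a Cantor set and a vector $\gamma\ne 0$
 such that all points of $A+j\gamma$, for $j=0,1,2,\dots$, are aperiodic.
\item Suppose, in addition, that the vertices of $\Pi$ have coordinates in a real number field of degree $d$,
 in some affine coordinate system.
 Then $d\ge 2$, and $A$ can be chosen so that, for $s=1/(d-1)$, it has packing dimension at least $s$
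 and its closure has positive $s$-dimensional Hausdorff measure.
\end{enumerate}
\end{thm}

If $\Pi$ is centrally symmetric or has at most two pairs of parallel sides, then the assumption on the difference body
 just says that $\Pi$ is not rational (Remark \ref{r:rat}).
The next theorem supplies tables for part (2).

\begin{thm}
\label{t:triple}
Regular polygons have no triple points.
For every $m\ge 4$, quasi-rational non-rational polygons without triple points are dense
 among centrally symmetric convex $2m$-gons.
\end{thm}

\subsection{Overview and related works}
All outer billiard orbits about a quasi-rational polygon are bounded, and all orbits about a rational polygon are periodic
 \cite{VS87,Kol89,GS92}; several equivalent definitions of quasi-rationality are compared in \cite{Bed12}.
E. Gutkin and N. Sim\'anyi \cite{GS92} conjectured that every quasi-rational table that is not rational has non-periodic orbits.
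The case of regular polygons was singled out by R. Schwartz \cite{Sch22} and is the subject of \cite{BKRT}.
The argument there goes by contradiction and gives no information on the size of the aperiodic set.
Other quasi-rational tables are left in \cite{BKRT} as a problem.

To our knowledge, all earlier results on the size of the aperiodic set of a quasi-rational table rest on renormalization.
S. Tabachnikov \cite{Tab95} computed its dimension for the regular pentagon,
 and self-similar descriptions are known for $N=8,10,12$, see \cite{BC11,Ruk22}.
We claim no improvement for these four values of $N$.
A computer aided study of $N=7,9$ is announced in \cite{BKRT}.
Schwartz \cite{Sch14} renormalized a one-parameter family of polygon exchanges related to semi-regular octagons,
 and proved that their limit sets have dimension at least one for irrational parameters.
The present paper uses no renormalization.
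It does not settle the Gutkin--Sim\'anyi conjecture in full; the missing cases are listed in Section \ref{s:sum}.

\subsection{Methods}
Far from a quasi-rational table, the dynamics is periodic in the radial direction and descends to a torus.
This goes back to the necklace dynamics of \cite{GS92}; see \cite{Sch11,Hug13} for other toral models.
We write the torus map as a composition of slides along closed geodesics.
In this form, its \emph{dynamic Hadwiger invariants} can be computed for all quasi-rational tables at once.

These invariants were introduced in \cite{BKRT}.
We also take from that paper the use of a compact space on which a polygon exchange becomes a homeomorphism,
 the use of Baire's theorem there, and the idea of thickening an invariant union of segments into an invariant polygon with zero invariants.
In place of the transfinite induction of \cite{BKRT}, we discard all such polygons simultaneously and take a minimal set in what is left.
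Its typical points, in the sense of category, are aperiodic.
The dimension bounds combine Liouville's inequality with a recurrence argument in the spirit of M. Boshernitzan \cite{Bos93}.

The thickening step requires care.
In \cite[Lemma 5.5]{BKRT}, it is asserted for \emph{unbranched} maps, those whose discontinuity segments have disjoint closures.
Example \ref{e:leak} shows that this assumption is not sufficient for that step.
For this reason, we do not invoke the aperiodicity criterion \cite[Theorem 4.1]{BKRT}, and we prove all the facts from \cite{BKRT} that we need.
Thickening does work in the absence of triple points.
We verify this condition by reduction modulo two, a device familiar from P. Monsky's theorem on dissections of a square \cite{Mon70}.
It suits outer billiards because $2a-z\equiv z \pmod 2$.

\subsection{Organization of the paper}
Section \ref{s:inv} recalls dynamic Hadwiger invariants.
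Section \ref{s:tori} builds the torus map and computes its invariants.
Section \ref{s:min} proves a criterion for a polygon exchange to have many aperiodic points, and deduces Theorem \ref{t:qr}.
Theorem \ref{t:triple} and the Main Theorem are proved in Section \ref{s:two}.
Open questions are collected in Section \ref{s:sum}.

\section{Invariants of polygon exchanges}
\label{s:inv}
The results of this section are due to \cite{BKRT}.
We include short proofs.

\subsection{Basic terminology}
A \emph{polygon} is a finite union of compact convex polygons with nonempty interiors.
Polygons with disjoint interiors are said to \emph{tile} their union.

\begin{dfn}[Polygon exchanges]
Suppose that convex polygons $P_1,\dots,P_r$ tile $\Delta$, and their translates $P_j+v_j$ tile $\Delta'$.
The map $g$ given by $z\mapsto z+v_j$ on the interior of $P_j$ is a \emph{translation scissors congruence} from $\Delta$ to $\Delta'$,
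 with \emph{pieces} $P_j$ and \emph{translation vectors} $v_j$.
If $\Delta'=\Delta$, then $g$ is a \emph{polygon exchange}.
In this case, a polygon $W\subset\Delta$ is \emph{invariant} if $g^{\pm1}(z)\in W$ for all $z\in W$ at which these maps are defined.
\end{dfn}

Fix a nonzero vector $u$.
The \emph{upper side} of a line parallel to $u$ is the one where $\om(u,\cdot)$ is larger.
Lengths along such lines are measured with $u$ as the unit.
For a convex polygon $P$, let $\mu_u(P)$ be the length of its lower edge parallel to $u$ minus the length of its upper edge parallel to $u$;
 an absent edge has length zero.
This is the valuation of Hadwiger and Glur \cite{HG51}.
It is translation invariant and additive under tilings.

\begin{dfn}[Dynamic Hadwiger invariant]
For a translation scissors congruence $g$ as above, set
$$
\Inv_u(g)=\sum_j\mu_u(P_j)\otimes v_j\in\R\otimes_\Q\R^2 .
$$
\end{dfn}

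We regard $\R\otimes_\Q\R^2$ as a real vector space, with scalars acting on the first factor.
Rescaling $u$ multiplies $\Inv_u$ by a nonzero scalar.
Subdividing the pieces does not change $\Inv_u(g)$.
In particular, if invariant polygons $W_i$ tile $\Delta$, then $\Inv_u(g)=\sum\Inv_u(g|_{W_i})$.

\begin{lem}[{\cite[Theorem 2.8]{BKRT}}]
\label{l:add}
One has $\Inv_u(h\circ g)=\Inv_u(h)+\Inv_u(g)$.
Hence, $\Inv_u$ is preserved under conjugation by translation scissors congruences, and it vanishes on polygon exchanges of finite order.
\end{lem}

\begin{proof}
Subdivide so that the pieces of $h$ are the images of the pieces of $g$.
Corresponding pieces have the same value of $\mu_u$, and translation vectors add up.
\end{proof}

\subsection{Horizontal exchanges}
The following lemma is what makes thickened segments negligible.

\begin{lem}[{\cite[Theorem 5.6]{BKRT}}]
\label{l:hor}
If all translation vectors of a polygon exchange $g$ are parallel to one line, then $\Inv_u(g)=0$ for all $u$.
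\end{lem}

\begin{proof}
Choose coordinates $(x,y)$ in which all $v_j$ are horizontal, and first take $u=(\kappa,1)$.
Let $t$ be different from the heights of the vertices of the pieces.
Consider those endpoints of the slice $P_j\cap\{y=t\}$ that lie on edges parallel to $u$,
 and count a right endpoint with plus and a left endpoint with minus.
Let $n_j(t)$ be their signed number and $\xi_j(t)$ the signed sum of their abscissas.
Common endpoints of adjacent slices cancel in $\sum_j\xi_j(t)$, so this sum is the same for the tilings $\{P_j\}$ and $\{P_j+v_j\}$ of $\Delta$.
Therefore, $\sum_j n_j(t)v_j=0$.
The $n_j$ are integer valued step functions with $\int n_j(t)\,dt=\mu_u(P_j)$, whence $\Inv_u(g)=0$.

The edge vectors of a convex polygon sum to zero.
Taking abscissas gives $\mu_{(1,0)}(P_j)=-\sum_\kappa\kappa\,\mu_{(\kappa,1)}(P_j)$.
It follows that $\Inv_{(1,0)}(g)=0$ too.
\end{proof}

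\section{Toral models of outer billiards}
\label{s:tori}
Throughout this section, $\Pi$ is quasi-rational.
Call a point \emph{regular} if it lies on no line of $\Lc_\Pi$.
Half-turns about the vertices of $\Pi$ permute the lines of $\Lc_\Pi$.
Thus, a regular point outside of $\Pi$ has a two-sided orbit consisting of regular points.

\subsection{The necklace polygon}
\label{ss:neck}
Sections \ref{ss:neck} and \ref{ss:cyl} recast the construction of \cite{GS92} in a form suited to our computation.
Let $u_i$, where $i\in\Z/2m\Z$, be the vertices of $Q$ in the clockwise order.
They are parallel to the sides of $\Pi$, and $u_{i+m}=-u_i$.
For all $u$ in the open cone spanned by $u_i$ and $u_{i+1}$, the function $\om(u,\cdot)$ has the same unique maximum point $a_i$ on $\Pi$.
Its maximum point on $D$ is then $w_i=a_i-a_{i+m}$.
By the definition of $Q$, we have $\om(u_i,w_i)=\om(u_{i+1},w_i)=1$, and so
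\begin{equation}
\label{e:uw}
u_i-u_{i+1}=r_iw_i,\quad\text{where } r_i=\om(u_{i+1},u_i)>0.
\end{equation}
Quasi-rationality means that the $r_i$ are commensurable.
Both $a_{i-1}$ and $a_i$ maximize $\om(u_i,\cdot)$ on $\Pi$.
Hence, there are numbers $l_i\ge 0$ with
\begin{equation}
\label{e:al}
a_i-a_{i-1}=l_iu_i,\qquad w_i-w_{i-1}=e_iu_i,\quad\text{where } e_i=l_i+l_{i+m}.
\end{equation}
Fix $c>0$ such that $cr_i\in4\Z$ for all $i$, and set $q_i=cu_i$.
By \eqref{e:uw}, we have $q_i-q_{i+1}\in 4\Z w_i\subset2\Lambda_\Pi$.
The sum of $m$ consecutive differences is $2q_i$, therefore, $q_i\in\Lambda_\Pi$.

\begin{rem}[Rationality of $D$ and of $\Pi$]
\label{r:rat}
If $\Pi$ is rational, then so is $D$.
The converse is clear for centrally symmetric $\Pi$.
It also holds if $\Pi$ has at most two pairs of parallel sides.
Indeed, take coordinates in which all $e_iu_i$ are rational.
In the relation $\sum_{i=1}^m(l_i-l_{i+m})u_i=0$, all terms but two are equal to $\pm e_iu_i$.
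The other two have distinct rational directions and a rational sum, so they are rational as well.
Thus all sides $l_iu_i$ are rational.
\end{rem}

\subsection{Cylinders and tori}
\label{ss:cyl}
Consider the cylinders $Z_i=\R^2/2\Z w_i$ and the tori $T_i=\R^2/\Gamma_i$, where
$$
\Gamma_i=\Z q_i+2\Z w_i=\Z q_{i+1}+2\Z w_i\subset\Lambda_\Pi .
$$
Set $y_i(z)=\om(u_i,z-a_i)$.
Adding $2w_{i-1}$ or $2w_i$ to $z$ increases $y_i$ by $2$.
Hence, the strip $\Sigma_i=\{-1\le y_i<1\}$ is a fundamental domain for both $Z_{i-1}$ and $Z_i$.
Define a bijection $E_i:Z_{i-1}\to Z_i$ by the following formula on $\Sigma_i$:
$$
E_i(z)=\begin{cases}z+2l_iu_i,& 0\le y_i(z)<1,\\ z,& -1\le y_i(z)<0.\end{cases}
$$
It commutes with the translation by $q_i$, so it induces a bijection $T_{i-1}\to T_i$, also denoted by $E_i$.

The map $E_i$ can be discontinuous only along $y_i=0$ and $y_i=-1$.
Just below the latter line, it is given by $z\mapsto z+2w_{i-1}+2l_iu_i$, which equals $z-2l_{i+m}u_i$ in $Z_i$.
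Thus, the limits $E_i^+$ and $E_i^-$ from the upper and the lower sides satisfy
\begin{equation}
\label{e:jump}
E_i^+-E_i^-=2l_iu_i\ \text{ on } y_i=0,\qquad E_i^+-E_i^-=2l_{i+m}u_i\ \text{ on } y_i=-1.
\end{equation}
If one of these jumps is nonzero, then the corresponding line is a side line.
So, near a regular point, $E_i$ is a translation by an element of $\Lambda_\Pi$.

The function $\rho_i(z)=\om(z-a_i,w_i)$ is well defined on $Z_i$ and measures the position along this cylinder.
Let $B_i$ be the image of $\Pi\cup(2a_i-\Pi)$ in $Z_i$, and set $B_i^+=B_i\cup\{\rho_i\ge0\}$.
The \emph{index} of $z\in Z_i$ is the largest integer $j$ with $z-jq_i\in B_i^+$.
One may use $q_{i+1}$ here instead of $q_i$.
The index differs from $\rho_i(z)/c$ by a bounded amount.

\begin{lem}
\label{l:index}
The maps $E_i$ preserve the index of regular points.
\end{lem}

\begin{proof}
The table lies in $\{-1\le y_i\le 0\}$.
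The polygons $2a_{i-1}-\Pi$ and $2a_i-\Pi$ lie in $\{0\le y_i\le1\}$ and differ by the translation by $2l_iu_i$.
Take a line in $\Sigma_i$ that is parallel to $u_i$ and does not belong to $\Lc_\Pi$.
It meets each of $B_{i-1}$ and $B_i$ in a single segment, possibly a point, and $E_i$ translates the first segment onto the second one.
The set $B_i$ contains the circle $\rho_i=0$, which is the image of $[a_i-w_i,a_i+w_i]$; similarly for $B_{i-1}$.
Both $\rho_{i-1}$ and $\rho_i$ increase in the direction of $u_i$.
Hence, our line meets $B_{i-1}^+$ and $B_i^+$ in the rays of direction $u_i$ that start where the two segments start.
We conclude that a regular point $z$ is in $B_{i-1}^+$ if and only if $E_i(z)\in B_i^+$.
It remains to recall that $E_i$ commutes with the translation by $q_i$.
\end{proof}

Set $G=E_{2m}\circ\dots\circ E_1:T_0\to T_0$ and $\gamma=q_0+q_1\in\Gamma_0$.

\begin{prop}
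\label{p:model}
For every bounded set $\Delta$, there is $j_0$ with the following property.
If $z\in\Delta$ is regular and $j\ge j_0$, then $z+j\gamma\notin\Pi$, and the projection to $T_0$ of the forward $f$-orbit of $z+j\gamma$
 contains the forward $G$-orbit of $z$.
\end{prop}

\begin{proof}
The map $f$ reflects a point $p$ in the vertex $a$ exactly when $a$ is the unique maximum point of $\om(p-a,\cdot)$ on $\Pi$.
Let $V_i$ be the closed cone spanned by $u_{i-1}+u_i$ and $u_i+u_{i+1}$, and let $p\in V_i$ be regular and far from the origin.
For every vertex $a$, the direction of $p-a$ is strictly between $u_{i-1}$ and $u_{i+1}$.
So $p$ is reflected in $a_{i-1}$ if $y_i(p)>0$, and in $a_i$ if $y_i(p)<0$.
The same rule, with $i+m$ in place of $i$, applies to $f(p)$, and $y_{i+m}(f(p))=y_i(p)-1$.
This gives
\begin{equation}
\label{e:f2}
f^2(p)-p=\begin{cases}-2w_{i-1},& y_i(p)\ge1,\\ -2w_i+2l_iu_i,& 0\le y_i(p)<1,\\ -2w_i,& y_i(p)<0.\end{cases}
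\end{equation}
A regular point can have $y_i=0$ or $y_i=1$ only if the two adjacent expressions agree.

Far points of the sector $\{y_i<-1,\ y_{i+1}\ge1\}$ lie in $V_i\cup V_{i+1}$, and \eqref{e:f2} shows that $f^2$ translates them by $-2w_i$.
This translation preserves $\rho_i$ and decreases both $y_i$ and $y_{i+1}$ by $2$.
Thus, a regular point of the sector with large $\rho_i$ stays far and moves by $-2w_i$ until it lands in $\Sigma_{i+1}$.
Now let $p\in\Sigma_i$ be regular and have large index in $Z_{i-1}$.
By \eqref{e:f2}, the point $f^2(p)$ lies in the sector just considered and represents $E_i(p)\in Z_i$.
Hence, the orbit of $p$ passes through the representative of $E_i(p)$ in $\Sigma_{i+1}$.
By Lemma \ref{l:index}, the index has not changed, so this step can be repeated indefinitely.

Finally, for large $j$, the point $z+j\gamma$ lies in the sector with $i=0$, has large index in $Z_0$, and equals $z$ in $T_0$.
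\end{proof}

\subsection{Computation of $\Inv_u(g)$}
Choose a fundamental parallelogram $\Delta$ for $\Gamma_0$.
Then $G$ is represented by a polygon exchange $g$ of $\Delta$.

\begin{thm}
\label{t:Inv}
For every $k$ and every choice of $\Delta$,
$$
\Inv_{u_k}(g)=4\,(c\otimes e_ku_k-e_k\otimes cu_k).
$$
If $D$ is not rational, then at least one of these invariants is nonzero.
\end{thm}

\begin{proof}
Set $u=u_k$.
Define the integral of an $\R^2$-valued step function on a segment parallel to $u$ as the sum of the terms (length)$\,\otimes\,$(value).
Suppose that $F$ is an $\R^2$-valued function on a torus whose jump $F^+-F^-$ across lines parallel to $u$
 is a step function supported on finitely many segments.
Write $J(F)$ for the integral of this jump.

Choose fundamental parallelograms $\Delta_i$ for $\Gamma_i$, with $\Delta_0=\Delta_{2m}=\Delta$, and let $\sigma_i:T_i\to\Delta_i$ be the corresponding sections.
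The map $E_i$ is represented by a translation scissors congruence $g_i$ from $\Delta_{i-1}$ to $\Delta_i$,
 whose translation vectors are the values of $\sigma_i\circ E_i-\sigma_{i-1}$.
By the definition of the invariant,
$$
\Inv_u(g_i)=J(\sigma_i\circ E_i)-J(\sigma_{i-1}).
$$
If $u_i\ne\pm u$, then the bijection $E_i$ is a local translation at all but finitely many points of any segment parallel to $u$.
In this case, $J(\sigma_i\circ E_i)=J(\sigma_i)$.

If $u_i=\pm u$, then $J(\sigma_i\circ E_i)$ is $J(\sigma_i)$ plus a correction from each of the two circles in \eqref{e:jump}.
Such a circle has length $c$, and $E_i^+=E_i^-+tu$ on it, with $t=2l_k$ for one circle and $t=2l_{k+m}$ for the other.
This holds for $u_i=-u$ as well, since reversing $u$ also interchanges the two sides.
Putting $p=E_i^-(z)$, we can write the jump of $\sigma_i\circ E_i$ at $z$ as
$$
\bigl(\sigma_i^+(p)-\sigma_i^-(p)\bigr)+\bigl(\sigma_i^+(p+tu)-\sigma_i^+(p)\bigr).
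$$
The first term is accounted for in $J(\sigma_i)$, and the correction is the integral of the second one.
Parameterize the circle as $p_0+xu$.
Then $\sigma_i^+(p_0+xu)=p_0+xu-\lfloor x/c\rfloor cu+h(x)$, where $h$ is a $c$-periodic step function.
The integrals of $h(x+t)$ and $h(x)$ over $[0,c]$ are equal, and $\int_0^c\lfloor (x+t)/c\rfloor\,dx=t$.
The correction is therefore $c\otimes tu-t\otimes cu$, which is the Sah--Arnoux--Fathi invariant \cite{Arn81} of a circle rotation.
Now sum over $i$, using Lemma \ref{l:add}.
The terms $J(\sigma_i)$ cancel, and the four corrections give the stated formula.

If $e_k/c$ is irrational, then $e_ku_k$ and $cu_k$ are independent over $\Q$, and so $\Inv_{u_k}(g)\ne0$.
Suppose that all $e_k/c$ are rational.
Then $q_{i+1}-q_i\in\Q w_i$ by \eqref{e:uw}, and $w_{i+1}-w_i\in\Q q_{i+1}$ by \eqref{e:al}.
By induction, all vertices $w_i$ of $D$ lie in $\Q q_0+\Q w_0$, that is, $D$ is rational.
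\end{proof}

\section{Minimal sets in spaces of sectors}
\label{s:min}
Let $g$ be any polygon exchange of $\Delta$, with pieces $P_j$ and translation vectors $v_j$.
A \emph{net} for $g$ is a countable family $\Lc$ of lines that contains the edge lines of all $P_j$
 and is invariant under the group $\Lambda$ generated by the $v_j$.
Points lying on no line of $\Lc$ are called \emph{generic}.
The map $g$ permutes the generic points of $\Delta$.

\begin{thm}
\label{t:aper}
Suppose that $\Inv_u(g)\ne0$ for some $u$, and that $g$ has a net in which no three distinct lines are concurrent.
Then there is a set $A\subset\Delta$ of generic non-periodic points that contains a Cantor set.
If the $v_j$ have coordinates in a real number field of degree $d$, in some basis, then $d\ge2$ and, for $s=1/(d-1)$,
 the set $A$ has packing dimension at least $s$, and $\ol A$ has positive $s$-dimensional Hausdorff measure.
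\end{thm}

\begin{proof}[Proof of Theorem \ref{t:qr} assuming Theorem \ref{t:aper}]
Take $\Delta=z_0+[0,1]q_0+[0,2]w_0$, and let $g$ be as in Theorem \ref{t:Inv}.
Let $\Lc$ consist of $\Lc_\Pi$ and the $\Lambda_\Pi$-translates of the lines $z_0+\R q_0$ and $z_0+\R w_0$.
The translation vectors of $g$ are in $\Lambda_\Pi$, and its discontinuities lie on finitely many lines of $\Lc$.
Cutting $\Delta$ into pieces along these lines makes $\Lc$ a net for $g$.
Let $j_0$ be as in Proposition \ref{p:model}.

If all generic points of $\Delta+j_0\gamma$ were $f$-periodic with periods at most $n$, then Proposition \ref{p:model} would give $g^{n!}=\mathrm{id}$.
This contradicts Theorem \ref{t:Inv} and Lemma \ref{l:add}, which proves (1).

Assume now that $\Pi$ has no triple points.
The crossing points of lines from $\Lc_\Pi$ form a countable $\Lambda_\Pi$-invariant set.
Choose the line $z_0+\R q_0$ so that it avoids this set, and add its translates to the family.
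Then choose $z_0+\R w_0$ so that it avoids the crossing points of the enlarged family.
With these choices, no three lines of $\Lc$ are concurrent, and Theorem \ref{t:aper} provides a set $A'\subset\Delta$.
By Proposition \ref{p:model}, the regular points of $A'+j\gamma$, $j\ge j_0$, have infinite $f$-orbits; and all points of these sets are regular.
Thus $A=A'+j_0\gamma$ satisfies (2).
It also satisfies (3), as the vectors of $\Lambda_\Pi$ have coordinates in the same field as the vertices.
\end{proof}

In Sections \ref{ss:sect} -- \ref{ss:dim}, the map $g$ and the net $\Lc$ are as in Theorem \ref{t:aper}.

\subsection{Sectors}
\label{ss:sect}
The following space is a metrizable variant of the flag space of \cite{BKRT}; in dimension one, the construction is due to M. Keane \cite{Kea75}.
Assign to a generic point its position and its side with respect to every line of $\Lc$.
This embeds the set of generic points into $\R^2\times\prod_{L\in\Lc}\{\text{the two sides of }L\}$.
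Points in the closure of the image are called \emph{sectors}.
Let $\pi$ be the projection of the space of sectors to $\R^2$.
A sector over $z$ is determined by its sides with respect to the lines of $\Lc$ through $z$.
Thus, there are at most four sectors over any point, and exactly one over a generic point.
The group $\Lambda$ acts on sectors by homeomorphisms, and $\pi$ is equivariant.

Let $X$ be the closure of the set of generic points of $\Delta$ in the space of sectors.
It is compact and metrizable, and $\pi(X)=\Delta$.
Sectors lying on the inner side of every edge line of $P_j$ form an open and closed set $X_j$.
The sets $X_j$ partition $X$, and so do the sets $X_j+v_j$.
Hence, $g$ extends to a homeomorphism of $X$, for which we keep the same letter.
Every iterate of $g$ locally coincides with an element of $\Lambda$.
In particular,
\begin{equation}
\label{e:free}
\pi(g^nx)=\pi(x)\quad\text{implies}\quad g^nx=x.
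\end{equation}

\begin{dfn}[Tame and wild sectors]
An invariant polygon $W$ is \emph{inert} if $\Inv_u(g|_{W'})=0$ for all $u$ and all invariant polygons $W'\subset W$.
A sector $x\in X$ is \emph{tame} if some neighborhood of $x$ projects into an inert polygon.
Otherwise, $x$ is \emph{wild}.
\end{dfn}

The edges of an inert polygon are not required to lie on lines of $\Lc$.

\begin{lem}
\label{l:wild}
Wild sectors form a nonempty compact invariant set without periodic points.
\end{lem}

\begin{proof}
The set of tame sectors is open by definition.
If an open set $U$ projects into an invariant polygon $W$, then so do $g^{\pm1}(U)$, since generic points are dense and $W$ is closed.
Thus, the set of tame sectors is invariant.

Suppose that all sectors are tame.
By compactness, $\Delta$ is a union of inert polygons $W_1,\dots,W_n$.
The nonempty closures of the sets $W_i\sm(W_1\cup\dots\cup W_{i-1})$ are invariant polygons with zero invariants, and they tile $\Delta$.
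Then $\Inv_u(g)=0$ for all $u$, contrary to the assumption.

Finally, let $g^nx=x$ with $n>0$.
The pieces of $g^n$ with zero translation vector form an invariant polygon that contains the projection of a neighborhood of $x$.
This polygon is inert by Lemma \ref{l:add}, so $x$ is tame.
\end{proof}

\subsection{Thickening of invariant segments}
A nonempty compact invariant set $K\subset X$ is \emph{minimal} if it has no proper subsets with the same properties.
Finitely many iterates of any nonempty open subset of $K$ then cover $K$.
An infinite minimal set has neither isolated points nor periodic points.

\begin{thm}
\label{t:thick}
Let $K\subset X$ be an infinite minimal set.
If $K\cap\pi^{-1}(L)$ has nonempty interior in $K$ for some $L\in\Lc$, then $K$ contains a tame sector.
\end{thm}

\begin{proof}
Regard $L$ as horizontal.
By minimality, the compact set $C=\pi(K)$ lies in finitely many horizontal lines of $\Lc$.
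It has no isolated points, because $K$ has none and the fibers of $\pi$ are finite.
Every $x\in K$ is on the upper or on the lower side of the horizontal line through $\pi(x)$.
This side is a continuous invariant function on $K$, hence it is constant.
We may assume that all sectors of $K$ are \emph{upper}.

A point on a horizontal line of $\Lc$ is a \emph{node} if it also lies on a non-horizontal line of $\Lc$.
It is a \emph{cut point} if the latter is an edge line of some $P_j$.
The set of nodes is $\Lambda$-invariant, and each horizontal line carries finitely many cut points.
Let $I$ be an open horizontal interval that meets $C$ and contains no cut points.
All upper sectors over $I$ belong to the same $X_j$, and $g$ maps them onto the upper sectors over $I+v_j$.
As $g(K)=K$, we get
\begin{equation}
\label{e:loc}
(C\cap I)+v_j=C\cap(I+v_j).
\end{equation}

\emph{Step 1: $C$ is a finite union of nondegenerate segments with endpoints at nodes.}
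A \emph{gap} is a bounded component of the complement of $C$ in a horizontal line.
The total length of the gaps is finite, and only finitely many gaps have cut points in their closures.
Suppose that there are infinitely many gaps.
Then there is a gap of some length $\delta$ such that no gap of length $\delta$ has a cut point in its closure.
By \eqref{e:loc}, the finite nonempty set of sectors of $K$ over the endpoints of gaps of length $\delta$ is mapped into itself.
This is impossible, as $K$ has no periodic points.
Thus, $C$ has finitely many components, and they are nondegenerate segments.
Similarly, the sectors of $K$ over those endpoints of components that are not nodes form a finite set mapped into itself.
This set must be empty.

\emph{Step 2: construction of an inert polygon.}
Cut points divide $C$ into segments $I_1,\dots,I_n$.
Upper sectors over the interior of $I_k$ are translated by the same vector $\tau_k$.
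The segments $I_k+\tau_k$ lie in $C$ and have disjoint interiors, so they form another subdivision of $C$.

Through every node, there passes \emph{exactly one} non-horizontal line of $\Lc$, since no three lines are concurrent.
For a horizontal segment $I$ with endpoints at nodes and for small $\eps>0$, let $I^\eps$ be the trapezoid of height $\eps$
 with lower base $I$ whose lateral sides lie on these lines.
By uniqueness of the lines, $(I+\tau)^\eps=I^\eps+\tau$ for $\tau\in\Lambda$, and a subdivision of $I$ at nodes yields a tiling of $I^\eps$, if $\eps$ is small enough.

For small $\eps$, the trapezoids over the components of $C$ are disjoint.
Their union $W$ is tiled by the $I_k^\eps$, and also by the $I_k^\eps+\tau_k$.
An edge line of a piece either misses $I_k$, or contains $I_k$, or contains a lateral side of $I_k^\eps$.
After decreasing $\eps$, no edge line meets the interior of $I_k^\eps$.
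Hence, $I_k^\eps$ lies in a single piece and is translated by $\tau_k$.
We see that $W$ is an invariant polygon.

Translate the components of $W$ so that they remain disjoint and their lower bases lie on one line.
Since $g$ takes lower bases to lower bases, this conjugates $g|_W$ to a polygon exchange with horizontal translation vectors.
The same is then true for every invariant subpolygon of $W$.
By Lemmas \ref{l:add} and \ref{l:hor}, the polygon $W$ is inert.
A sector of $K$ over an interior point of $I_1$ has a neighborhood projecting into a small upper half-disk, hence into $W$.
This sector is tame.
\end{proof}

\subsection{Category and dimension}
\label{ss:dim}
We can now complete the argument.

\begin{proof}[Proof of Theorem \ref{t:aper}]
By Lemma \ref{l:wild}, there is an infinite minimal set $K$ consisting of wild sectors.
By Theorem \ref{t:thick}, the closed sets $K\cap\pi^{-1}(L)$, where $L\in\Lc$, are nowhere dense in $K$.
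The complement $K_0$ of their union is a dense $G_\delta$ subset of a perfect compact metrizable space.
Hence, it contains a Cantor set.
Set $A=\pi(K_0)$.
The projection $\pi$ is injective on $K_0$, so $A$ also contains a Cantor set.
All points of $A$ are generic and non-periodic, and $\ol A=\pi(K)$.

Now let the $v_j$ have coordinates in a real number field of degree $d$.
For $d=1$, the group $\Lambda$ would be discrete, and all orbits would be finite; thus $d\ge2$.
Choose an integer $M>0$ such that the coordinates of all $Mv_j$ are algebraic integers.
For $x\in K$ and $n\ge1$, the vector $\pi(g^nx)-\pi(x)$ is a sum of $n$ translation vectors.
By \eqref{e:free}, it has a nonzero coordinate $\xi$.
All conjugates of the algebraic integer $M\xi$ are $O(n)$, and its norm is a nonzero integer.
Therefore,
$$
|\pi(g^nx)-\pi(x)|\ge b\,n^{-(d-1)},
$$
 where $b>0$ does not depend on $x$ or $n$.

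Let $\nu$ be a $g$-invariant probability measure on $K$.
Take a disk of radius $\rho$, and let $U$ be its preimage in $K$.
By the last inequality, the sets $g^nU$ with $0\le n<(b/2\rho)^s$ are pairwise disjoint.
Hence, $\nu(U)\le(2\rho/b)^s$.
By the mass distribution principle \cite[Chapter 4]{Fal03}, every closed set of positive $\pi_*\nu$-measure
 has positive $s$-dimensional Hausdorff measure.
This applies, in particular, to $\ol A$.

The packing dimension of $A$ is the infimum of $\sup_i\ol{\dim}_BA_i$ over countable covers of $A$ by compact sets $A_i$,
 where $\ol{\dim}_B$ is the upper box dimension \cite[Chapter 3]{Fal03}.
Given such a cover, $K$ is covered by the closed sets $\pi^{-1}(A_i)$ and the nowhere dense sets $K\cap\pi^{-1}(L)$.
By Baire's theorem, some $\pi^{-1}(A_i)$ contains a nonempty open subset of $K$.
This subset has positive $\nu$-measure, as finitely many of its iterates cover $K$.
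So $A_i$ has Hausdorff dimension at least $s$, and all the more $\ol{\dim}_BA_i\ge s$.
\end{proof}

\subsection{An example with triple points}
The following example is not used in the proofs.
It shows what can go wrong with thickening.

\begin{ex}
\label{e:leak}
Let $\Theta$ be a triangle with a vertex $o$, and let $L$ be a line meeting $\Theta$ only at $o$.
Form a cylinder from the narrowest strip parallel to $L$ that contains $\Theta$, by factoring out a long translation.
Rotate two copies of this cylinder by opposite irrational angles, and then interchange the two copies of $\Theta$.
An orbit that enters $\Theta$ retraces its path in the other cylinder.
Hence, the first return map to either copy of $\Theta$ is the identity.

Build a second system from the same triangle and another such line $L'$ through $o$.
Compose the disjoint union of the two systems with the interchange of a copy of $\Theta$ from the first one and a copy from the second one.
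All orbits that are defined remain periodic.
The boundary circles coming from $L$ carry irrational rotations.
However, orbits starting arbitrarily close to them fall into $\Theta$ near $o$ and then travel all the way along $L'$.
So these circles have no thin invariant collar.
One can make this map unbranched, keeping the same behavior, by passing to a finite tower in which the cuts are made one at a time.
\end{ex}

\section{Reduction modulo two}
\label{s:two}
Theorem \ref{t:triple} is the combination of Propositions \ref{p:reg} and \ref{p:sym} below.

\subsection{Regular polygons}
Identify $\R^2$ with $\C$, and set $\zeta=\exp(2\pi\mathbf{i}/N)$.

\begin{prop}
\label{p:reg}
The regular $N$-gon with vertices $\zeta^k$ has no triple points.
\end{prop}

\begin{proof}
The side line through $x=\zeta^k$ and $\zeta x$ has the equation $z+\zeta x^2\bar z=(1+\zeta)x$.
The group $\Lambda_\Pi$ is generated by the numbers $\lambda=2(1-\zeta)\zeta^j$, for which
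$$
\lambda+\zeta x^2\bar\lambda=2(1-\zeta)\zeta^j\bigl(1-\zeta^{2(k-j)}\bigr)\in2(1+\zeta)\Z[\zeta].
$$
Thus, every line of $\Lc_\Pi$ is given by
$$
z+\zeta x^2\bar z=(1+\zeta)(x+2\eta),\qquad x^N=1,\quad\eta\in\Z[\zeta],
$$
 and its direction is determined by $x^2$.
Suppose that three distinct lines, with parameters $(x_i,\eta_i)$, have a common point.
Then the $x_i^2$ are distinct, and $x_i+2\eta_i$ is an affine function of $x_i^2$.
Hence, the cyclic sum of $(x_1+2\eta_1)(x_2^2-x_3^2)$ vanishes, that is,
\begin{equation}
\label{e:van}
(x_1-x_2)(x_2-x_3)(x_3-x_1)=-2\sum_{\mathrm{cyclic}}\eta_1(x_2^2-x_3^2).
\end{equation}

Extend the $2$-adic valuation to a valuation $v$ on $\Q(\zeta)$, with $v(2)=1$.
For a root of unity $\xi\ne 1$, the value $v(1-\xi)$ is $2^{1-n}$ if $\xi$ has order $2^n$, and $0$ if the order is not a power of two.
Since $x_i/x_j\ne\pm1$, we have $v(x_i-x_j)\le1/2$.
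The numbers $x_i+x_j$ and $x_i-x_j$ differ by $2x_j$, so their valuations are equal, and $v(x_i^2-x_j^2)=2v(x_i-x_j)$.
The three factors on the left of \eqref{e:van} sum to zero, therefore, the least of their valuations, say $\alpha$, is attained at least twice.
The left-hand side of \eqref{e:van} thus has valuation at most $2\alpha+1/2$.
The right-hand side has valuation at least $2\alpha+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For a regular $N$-gon $\Pi$, both $D$ and $Q$ are regular $2m$-gons, where $m=N/2$ for even $N$ and $m=N$ for odd $N$.
In particular, $\Pi$ is quasi-rational.
If $N\ne3,4,6$, then $m\ge4$, and $\cos(\pi/m)$ is irrational.
The relation $w_{i-1}+w_{i+1}=2\cos(\pi/m)w_i$ shows that $D$ is not rational.
In the basis $1,\zeta$, the vertices of $\Pi$ have coordinates in the field $\Q(\cos(2\pi/N))$ of degree $\varphi(N)/2$.
Now apply Proposition \ref{p:reg} and Theorem \ref{t:qr}.
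\end{proof}

\subsection{Centrally symmetric polygons}
Let $\Pi$ be any convex $2m$-gon symmetric about the origin, and define $u_i$, $w_i$, $r_i$ as in Section \ref{ss:neck}.
Set $x_j=\om(u_j,u_0)>0$ for $0<j<m$, so that $x_1=r_0$ and $x_{m-1}=r_{m-1}$.
After a linear change of coordinates with determinant one,
\begin{equation}
\label{e:coord}
u_0=(1,0),\qquad u_j=-x_j\cdot(b_j,1),\qquad b_j=\sum_{i=1}^{j-1}\frac{r_i}{x_ix_{i+1}}.
\end{equation}

\begin{prop}
\label{p:sym}
Let $m\ge4$.
Suppose that $r_0,\dots,r_{m-1}$ are proportional to odd integers, and that $x_2/r_0,\dots,x_{m-2}/r_0$ are algebraically independent over $\Q$.
Then $\Pi$ is quasi-rational, is not rational, and has no triple points.
Such polygons are dense among centrally symmetric convex $2m$-gons.
\end{prop}

\begin{proof}
Any small perturbation of $r_0,\dots,r_{m-1},x_2,\dots,x_{m-2}$ defines a nearby convex polygon $Q$ by \eqref{e:coord},
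 hence a nearby table by polar duality.
This proves density.
Quasi-rationality holds by assumption.
For a rational table, the equations $\om(u_i,w_i)=\om(u_i,w_{i-1})=1$ would put all $u_i$ in a lattice, and $x_2/r_0$ would be rational.

Rescale $\Pi$ so that the $r_i$ are odd integers.
By \eqref{e:coord}, the independence assumption says that the field generated by all $\om(u_i,u_j)$ has transcendence degree $m-3$.
So it is not affected by a cyclic renumbering.
Suppose that three distinct lines of $\Lc_\Pi$ pass through a point $z$.
As $m\ge4$, we can renumber so that they are parallel to $u_0$, $u_j$, $u_k$ with $0<j<k\le m-2$.
We use the coordinates \eqref{e:coord} for this numbering.

Let $R$ be the ring of Laurent polynomials in $x_2,\dots,x_{m-2}$ whose coefficients are rational numbers with odd denominators.
By \eqref{e:coord} and \eqref{e:uw}, all $u_i$ and $w_i$ are in $R^2$.
The vertices of $\Pi$ are $w_i/2$, so $\Lambda_\Pi\subset R^2$.
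The side lines are given by $2\om(u_i,\cdot)=\pm1$.
Consequently, $2\om(u_i,z)\in1+2R$ for $i=0,j,k$.
Apply $2\om(\cdot,z)$ to the identity $u_j/x_j-u_k/x_k=(b_k-b_j)u_0$ and reduce modulo $2R$.
We obtain
$$
\frac1{x_j}+\frac1{x_k}+\sum_{i=j}^{k-1}\frac1{x_ix_{i+1}}=0
$$
 in the ring of Laurent polynomials in $x_2,\dots,x_{m-2}$ over $\Z/2\Z$, where $x_1=1$.
Whether $j=1$ or $j>1$, the monomial $1/x_j$ occurs in this sum exactly once, a contradiction.
\end{proof}

\section{Further perspectives}
\label{s:sum}
Two cases of the Gutkin--Sim\'anyi conjecture are not covered here.
The first is that of tables with triple points, for which we only have part (1) of Theorem \ref{t:qr}.
To go further, one has to control invariant segments like those of Example \ref{e:leak}.
The second is that of non-rational tables with a rational difference body,
 such as equiangular hexagons whose sides alternate between two incommensurable lengths.
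For them, all invariants in Theorem \ref{t:Inv} vanish.

Some questions remain for regular polygons as well.
\begin{itemize}
\item Does the aperiodic set itself have positive Hausdorff dimension?
 This would follow if the measure $\pi_*\nu$ of Section \ref{ss:dim} could be chosen not to be concentrated on the lines of the net.
\item Is there a lower bound for the dimension that does not depend on $N$?
\end{itemize}

\begin{thebibliography}{BKRT}

\bibitem[Arn81]{Arn81} P. Arnoux, \emph{\'Echanges d'intervalles et flots sur les surfaces},
 Monogr. Enseign. Math. \textbf{29} (1981), 5--38.

\bibitem[Bed12]{Bed12} N. Bedaride, \emph{A characterization of quasi-rational polygons},
 Nonlinearity \textbf{25} (2012), 3099--3110.

\bibitem[BC11]{BC11} N. Bedaride, J. Cassaigne, \emph{Outer billiard outside regular polygons},
 J. London Math. Soc. \textbf{84} (2011), 303--324.

\bibitem[BKRT]{BKRT} A. Belyi, A. Kanel-Belov, Ph. Rukhovich, V. Timorin,
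 \emph{Aperiodic points for outer billiards}, arXiv:2311.09643.

\bibitem[Bos93]{Bos93} M. Boshernitzan, \emph{Quantitative recurrence results},
 Invent. Math. \textbf{113} (1993), 617--631.

\bibitem[Fal03]{Fal03} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem[GS92]{GS92} E. Gutkin, N. Sim\'anyi, \emph{Dual polygonal billiards and necklace dynamics},
 Comm. Math. Phys. \textbf{143} (1992), 431--449.

\bibitem[HG51]{HG51} H. Hadwiger, P. Glur, \emph{Zerlegungsgleichheit ebener Polygone},
 Elem. Math. \textbf{6} (1951), 97--106.

\bibitem[Hug13]{Hug13} G.H. Hughes, \emph{Outer billiards on regular polygons}, arXiv:1311.6763.

\bibitem[Kea75]{Kea75} M. Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem[Kol89]{Kol89} R. Ko{\l}odziej, \emph{The antibilliard outside a polygon},
 Bull. Polish Acad. Sci. Math. \textbf{37} (1989), 163--168.

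\bibitem[Mon70]{Mon70} P. Monsky, \emph{On dividing a square into triangles},
 Amer. Math. Monthly \textbf{77} (1970), 161--164.

\bibitem[Ruk22]{Ruk22} Ph. Rukhovich, \emph{Outer billiards outside regular polygons: tame case},
 Izv. Math. \textbf{86} (2022), 508--559.

\bibitem[Sch11]{Sch11} R.E. Schwartz, \emph{Outer billiards, quarter turn compositions, and polytope exchange transformations},
 preprint, 2011.

\bibitem[Sch14]{Sch14} R.E. Schwartz, \emph{The Octagonal PETs}, Math. Surveys Monogr. \textbf{197}, Amer. Math. Soc., 2014.

\bibitem[Sch22]{Sch22} R.E. Schwartz, \emph{Survey lecture on billiards}, Proceedings of the ICM 2022.

\bibitem[Tab95]{Tab95} S. Tabachnikov, \emph{On the dual billiard problem}, Adv. Math. \textbf{115} (1995), 221--249.

\bibitem[VS87]{VS87} F. Vivaldi, A. Shaidenko, \emph{Global stability of a class of discontinuous dual billiards},
 Comm. Math. Phys. \textbf{110} (1987), 625--640.

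\end{thebibliography}

\end{document}
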